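\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\pco}{\pi_{\mathrm{co}}}
\newcommand{\pu}{\pi_{\mathrm{u}}}

\title{Small codegree Tur\'an density forces\\ small uniform Tur\'an density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ding, Liu, Wang and Yang proved that a $3$-graph $F$ with codegree Tur\'an density $\pco(F)=0$ has uniform Tur\'an density $\pu(F)=0$. We strengthen this in two ways. First, $\pu(F)=0$ already follows from $\pco(F)<1/(9m+36)$, where $m=|V(F)|$. It also follows from $\pco(F)<1/(18\tau+45)$, where $\tau<m$ is a diameter parameter of $F$, and this threshold is optimal up to a constant factor. Second, $\pco(F)<1/48$ implies $\pu(F)\le 4/27$ for every $F$, and the value $4/27$ is best possible. We also show that the least positive codegree Tur\'an density of an $m$-vertex $3$-graph is $2^{-2^{\Theta(m)}}$. Our construction works for all $\ell$-degree densities with $\ell\ge2$. It shows that the doubly exponential bounds in the recent characterizations of zero density cannot be avoided.
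\end{abstract}

\section{Introduction}

For a $k$-graph $H$, let $\delta_\ell(H)$ be the least number of edges containing an $\ell$-set of vertices. The \emph{$\ell$-degree Tur\'an density} $\pi_\ell(F)$ is the limit of $\max\delta_\ell(H)/\binom n{k-\ell}$, the maximum being over $F$-free $k$-graphs $H$ on $n$ vertices. The limit exists \cite{MZ,LM}. The \emph{codegree Tur\'an density} is $\pco=\pi_{k-1}$.

The \emph{uniform Tur\'an density} $\pu(F)$ of a $3$-graph $F$ is the supremum of all $d$ such that, for every $\eta>0$, there are arbitrarily large $F$-free $3$-graphs $H$ in which every vertex set $U$ spans at least $d\binom{|U|}3-\eta|V(H)|^3$ edges.

\subsection{Previous results}

Ding, Liu, Wang and Yang \cite{DLWY} proved that $\pco(F)=0$ implies $\pu(F)=0$. For a $3$-graph on $m$ vertices their proof gives
\begin{equation}\label{eq:old}
\pco(F)<\frac1{96m^2}\quad\Longrightarrow\quad\pu(F)=0,
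\end{equation}
which is the best explicit threshold we know of. Ding, Lamaison, Liu, Wang and Yang \cite{DLLWY} showed that the threshold must depend on $F$:
\begin{equation}\label{eq:427}
\text{for every $\varepsilon>0$ there is $F$ with $\pco(F)\le\varepsilon$ and $\pu(F)\ge4/27$.}
\end{equation}
This refuted the inequality $\pu\le\pco$ asked about in \cite{FPVV}. The number of vertices in their examples is doubly exponential in a power of $1/\varepsilon$.

The hypergraphs of density zero have since been characterized. A $k$-graph is \emph{layered} if its vertices have integer labels such that each edge has a unique vertex of largest label, and this label determines the multiset of labels on the edge. By \cite{DLLWY}, a layered $3$-graph with $\pu(F)=0$ has $\pco(F)=0$. King, Piga, Sales and Sch\"ulke \cite{KPSS} and, independently, Yang, Fang and Chen \cite{YFC} proved that layeredness is necessary. Thus, for $3$-graphs,
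\begin{equation}\label{eq:char}
\pco(F)=0\iff F\text{ is layered and }\pu(F)=0.
\end{equation}
More precisely, \cite{YFC} shows that every non-layered $k$-graph on $m$ vertices satisfies
\begin{equation}\label{eq:yfc}
\pco(F)\ge q_{k,m}^{-q_{k,m}},\qquad q_{k,m}=\frac{(k-1)^{m+1}-1}{k-2}.
\end{equation}
Lin and Zhou \cite{LZ} characterized the $k$-graphs with $\pi_\ell(F)=0$ for all $\ell<k$; see also \cite{ADLY,DHJLL}. For fixed $k$, their construction shows that a positive value of $\pi_\ell(F)$ is at least $2^{-2^{O(m^2)}}$.

\subsection{New results}

We study what happens when the codegree density is small but not necessarily zero. In a $3$-graph, write $N(uv)$ for the set of vertices forming an edge with $u$ and $v$. Let $\Gamma_F$ be the graph on $V(F)$ in which two distinct vertices are adjacent if they lie in a common set $N(uv)$. This extends an auxiliary graph from \cite{DLWY}. Let $\tau(F)$ be the largest diameter of a component of $\Gamma_F$.

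\begin{theorem}\label{thm:main}
Let $F$ be a $3$-graph on $m$ vertices.
\begin{enumerate}
\item[(a)] If $\pco(F)<1/(18\tau(F)+45)$, then $\pu(F)=0$.
\item[(b)] If $\pco(F)<1/(9m+36)$, then $\pu(F)=0$.
\item[(c)] If $\pco(F)<1/48$, then $\pu(F)\le4/27$.
\end{enumerate}
\end{theorem}

Part (b) improves the order of magnitude in \eqref{eq:old}. Part (c) has no dependence on the size of $F$, and together with \eqref{eq:427} it gives an exact result.

\begin{corollary}
If $0<\varepsilon<1/48$, then $\max\{\pu(F):\pco(F)\le\varepsilon\}=4/27$.
\end{corollary}

The next theorem limits possible improvements of (a) and (b).

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item[(a)] For every integer $\tau\ge5$ there is a $3$-graph $F$ with $\tau(F)\le\tau$, $\pu(F)>0$ and $\pco(F)\le4/\tau$.
\item[(b)] For all large $m$ there is a $3$-graph $F$ on at most $m$ vertices with $\pu(F)>0$ and $\pco(F)=O(m^{-1/2}\log^{3/2}m)$.
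\end{enumerate}
\end{theorem}

Thus the optimal threshold in terms of $\tau$ is $\Theta(1/\tau)$. In terms of $m$ it is polynomial, and lies between $\Omega(m^{-1})$ and $m^{-1/2+o(1)}$. We do not determine this exponent. We do show in Section~\ref{sec:product} that it is $-1$ if one host must avoid all such $F$ at once, as it does in \cite{DLWY} and here. We also do not determine the best constant in place of $1/48$.

By Theorem~\ref{thm:main}(b), one of the two conditions in \eqref{eq:char} holds as soon as $\pco(F)$ is polynomially small. Layeredness behaves very differently.

\begin{theorem}\label{thm:gap}
For all $2\le\ell<k$ and $d\ge1$ there is a $k$-graph $F$ on $(k-1)(4\ell d+2)$ vertices with
\[
0<\pi_\ell(F)\le 2^{-\ell^{d-1}}.
\]
If $\ell=k-1$, then $F$ is not layered.
\end{theorem}

It was known that positive densities can be arbitrarily small \cite{PS,ADLY}. The new point is the rate. For every fixed $k\ge 3$, it shows that \eqref{eq:yfc} is optimal up to a constant factor in the second exponent. For $3$-graphs, combining it with \eqref{eq:char}, \eqref{eq:yfc} and Theorem~\ref{thm:main}(b) gives the following.

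\begin{corollary}
Let $\gamma(m)$ be the least positive codegree Tur\'an density of a $3$-graph on at most $m$ vertices. Then
\[
m/16-O(1)\le\log_2\log_2\frac1{\gamma(m)}\le m+O(\log m).
\]
\end{corollary}

In particular, Theorem~\ref{thm:main}(b) applies to $3$-graphs of positive codegree density, which are not covered by \eqref{eq:char}.

\section{Tools}

A linear order on the vertices of a $3$-graph is \emph{vanishing} if there are no edges $wyx$ and $wyx'$ with $x<y<x'$. The following theorem of Reiher, R\"odl and Schacht \cite{RRS} is stated in the form of \cite[Lemma 2.4]{DLWY}.

\begin{fact}\label{f:rrs}
$\pu(F)=0$ if and only if $F$ has a vanishing order.
\end{fact}

A \emph{palette} is a set $P\subseteq C^3$, where $C$ is a finite set of colours. Its density is $|P|/|C|^3$. A $3$-graph is \emph{$P$-colourable} if it has a vertex order and a colouring $\varphi$ of its pairs such that $(\varphi(uv),\varphi(uw),\varphi(vw))\in P$ for every edge with $u<v<w$.

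\begin{fact}[Lamaison \cite{L}]\label{f:pal}
$\pu(F)$ is the supremum of the densities of the palettes $P$ for which $F$ is not $P$-colourable.
\end{fact}

\begin{fact}[Erd\H os \cite{E}]\label{f:box}
For all $M,t$ and $c>0$, and all sufficiently large $T$, every subset of $[T]^M$ of density at least $c$ contains a product of $M$ sets of size $t$.
\end{fact}

We write $F\to H$ if there is a homomorphism from $F$ to $H$, that is, a vertex map sending each edge onto an edge. The next lemma is the usual supersaturation argument \cite{MZ,LM}.

\begin{lemma}\label{l:hom}
If $F\to H$ for every sufficiently large $k$-graph $H$ with $\delta_\ell(H)\ge\varepsilon\binom{|V(H)|}{k-\ell}$, then $\pi_\ell(F)\le\varepsilon$.
\end{lemma}

\begin{proof}
Fix $\eta>0$ and a large $t$. Let $H$ have $n\gg t$ vertices and $\delta_\ell(H)\ge(\varepsilon+\eta)\binom n{k-\ell}$. By Azuma's inequality and a union bound, at least half of the $t$-sets induce a $k$-graph with minimum $\ell$-degree at least $\varepsilon\binom t{k-\ell}$. Hence $H$ has $\Omega(n^t)$ copies of some $t$-vertex $G$ with $F\to G$. By Fact~\ref{f:box}, $H$ contains a blow-up of $G$ with parts of size $|V(F)|$, and so contains $F$.
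\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{A random construction}

Take disjoint linearly ordered \emph{blocks} $V_1,\dots,V_q$, each of size $n$. A \emph{rule} is a tuple $(i,j,h;a,b,c)$, where $i,j,h$ are block indices, not all equal, and $a,b,c$ are colours. It \emph{prescribes} $a$ to the index pair $ij$, $b$ to $ih$, and $c$ to $jh$. Index pairs are unordered and may have equal entries. The rule \emph{supports} one of these prescriptions if the remaining index differs from both indices of the pair. In particular, a rule with three distinct indices supports all three of its prescriptions.

Given a finite set of rules, let the \emph{list} $\Lambda_{ij}$ be the set of colours prescribed to $ij$. Given also a colouring $\varphi$ of the vertex pairs, define a $3$-graph $H$ as follows. The rule $(i,j,h;a,b,c)$ makes $uvw$ an edge whenever
\[
u\in V_i,\quad v\in V_j,\quad w\in V_h,\qquad(\varphi(uv),\varphi(uw),\varphi(vw))=(a,b,c),
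\]
and any two of $u,v,w$ in the same block are listed in increasing order.

\begin{lemma}\label{l:rules}
Suppose that all lists are nonempty. Suppose also that every colour in every list $\Lambda_{ij}$ is supported by a rule whose remaining index $h$ satisfies $|\Lambda_{ih}||\Lambda_{jh}|\le Q$. Then $\delta_2(H)\ge(1/Q-o(1))n$ for some $\varphi$.
\end{lemma}

\begin{proof}
Colour the pairs independently and uniformly from their lists. Fix a pair, condition on its colour, and take a supporting rule as in the statement. Each vertex of $V_h$ completes the pair to an edge under this rule with probability at least $1/Q$, and these events are independent. Apply Chernoff's inequality and a union bound over the pairs.
\end{proof}

\subsection{Parts (a) and (b)}

As in \cite{DLWY}, we put the vertices on a circle and force the components of $\Gamma_F$ to cluster. The gain comes from using lists of bounded size, with distant pairs covered by a Steiner triple system.

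Let $q\ge7$ with $q\equiv1$ or $3\pmod6$, and fix a Steiner triple system on $\mathbb Z_q$. Index the blocks by $\mathbb Z_q$ and concatenate their orders into a cyclic order. Use four colours $r,b,g,s$. For each $i\in\mathbb Z_q$ take the rules
\[
(i,i,i+2;r,b,g),\qquad(i,i+1,i+2;r,b,g),\qquad(i,i+1,i+3;r,b,g),
\]
and for each Steiner triple $\{i,j,h\}$ take the rule $(i,j,h;s,s,s)$. The lists at cyclic distance $0,1,2,3$ and at least $4$ are, respectively,
\[
\{r\},\qquad\{r,g,s\},\qquad\{b,g,s\},\qquad\{b,s\},\qquad\{s\}.
\]
The first rule supports $r$ at distance $0$. Every other listed colour is prescribed by a rule with three distinct indices. So Lemma~\ref{l:rules} gives a $3$-graph $H$ on $qn$ vertices with $\delta_2(H)\ge(1/9-o(1))n$.

If $\varphi(uv)=s$, then $N(uv)$ lies in the third block of a Steiner triple. Otherwise we may take $u\in V_i$ and $v\in V_{i+d}$ with $0\le d\le3$, and the rules give the following table.
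\[
\begin{array}{c|c|l}
d&\varphi(uv)&N(uv)\text{ is contained in}\\\hline
0&r&V_{i+2}\\
1&r&V_{i+2}\cup V_{i+3}\\
1&g&V_{i-1}\\
2&b&\{x\in V_i:x>u\}\cup V_{i+1}\\
2&g&V_{i-1}\cup\{x\in V_i:x<u\}\\
3&b&V_{i+1}
\end{array}
\]
In every case,
\begin{equation}\label{eq:arc}
N(uv)\text{ lies in an arc that avoids $u$ and $v$ and meets at most two blocks.}
\end{equation}

\begin{lemma}\label{l:cut}
If $F\subseteq H$ and every component of $\Gamma_F$ misses some block, then $\pu(F)=0$.
\end{lemma}

\begin{proof}
Order each component by cutting the circle inside a block that it misses, and concatenate these orders. Suppose that $wyx$ and $wyx'$ are edges of $F$ with $x<y<x'$. Then $x$ and $x'$ lie in one component $K$. As $K$ is an interval of our order, also $y\in K$.

By \eqref{eq:arc}, some arc with ends $x,x'$ avoids $y$ and lies within the blocks of $x$ and $x'$. This arc avoids the block at which we cut for $K$. It therefore contains every vertex of $K$ between $x$ and $x'$, including $y$, a contradiction. So the order is vanishing, and Fact~\ref{f:rrs} applies.
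\end{proof}

Now let $\pu(F)>0$, so that $m\ge4$ and $\tau=\tau(F)\ge1$. If $F\subseteq H$, then some component of $\Gamma_F$ meets all $q$ blocks, and so $m\ge q$. By \eqref{eq:arc}, adjacent vertices of $\Gamma_F$ lie in equal or consecutive blocks, so also $\tau\ge(q-1)/2$.

Hence $H$ is $F$-free whenever $q\ge m+1$ or $q\ge2\tau+3$, and then $\pco(F)\ge1/(9q)$. Each of the sets $\{2\tau+3,2\tau+5\}$ and $\{m+1,\dots,m+4\}$ contains an admissible $q$. This proves (a) and (b).

\subsection{Part (c)}

Suppose that $\pu(F)>4/27$. By Fact~\ref{f:pal} there is a palette $P\subseteq C^3$ of density greater than $4/27$ such that $F$ is not $P$-colourable. We construct $P$-colourable $3$-graphs of large minimum codegree.

Let $C_j$ be the set of colours occurring in coordinate $j$ of $P$. If $C_3$ were disjoint from $C_1\cup C_2$, the density of $P$ would be at most $x(1-x)^2\le4/27$, where $x=|C_3|/|C|$. So $C_3$ meets $C_1\cup C_2$. Likewise $C_1$ meets $C_2\cup C_3$. Thus either $C_1$ meets $C_3$, or $C_2$ meets both of them. We can therefore choose $p=(a,b,c)$ and $p'=(a',b',c')$ in $P$ such that one of the following holds:
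\begin{enumerate}
\item[(I)] $c=a'$;
\item[(II)] there are $t,t'\in P$ with middle coordinates $c$ and $a'$, respectively.
\end{enumerate}

Take four blocks $V_1<V_2<V_3<V_4$. Use the rules with
\[
\text{colours $p$ on indices }113,\ 133,\ 123,\ 134,\qquad
\text{colours $p'$ on indices }224,\ 244,\ 124,\ 234.
\]
All ten lists are nonempty. The rules on $113,133,224,244$ support the colours in the lists $\Lambda_{ii}$. Their other prescriptions are $a,b,c\in\Lambda_{13}$ and $a',b',c'\in\Lambda_{24}$. The rules on $134$ and $123$ support $a,b\in\Lambda_{13}$, and those on $234$ and $124$ support $b',c'\in\Lambda_{24}$. It remains to support $c\in\Lambda_{13}$ and $a'\in\Lambda_{24}$.

In case (I), add $p'$ on $134$ and $p$ on $124$. In case (II), add $t$ on $123$ and $t'$ on $234$. The added rules support the two remaining colours. They have distinct indices, so they create no unsupported colours. In both cases
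\[
|\Lambda_{12}|,\ |\Lambda_{13}|,\ |\Lambda_{24}|,\ |\Lambda_{34}|\le3,\qquad|\Lambda_{14}|\le2,\qquad|\Lambda_{23}|\le4.
\]
No rule uses the index pair $23$ twice, so Lemma~\ref{l:rules} applies with $Q=12$.

Every rule has nondecreasing indices and a colour triple in $P$. Hence the resulting $3$-graph is $P$-colourable, and so $F$-free. It has $4n$ vertices and minimum codegree at least $(1/12-o(1))n$. Therefore $\pco(F)\ge1/48$. \qed

\section{Proof of Theorem~\ref{thm:sharp}(a)}\label{sec:product}

We use the product construction and ordering argument of \cite{DLLWY}, with factors chosen to control $\tau(F)$. Fix a large $t$, and let $G_1,\dots,G_p$ be all $3$-graphs on $[t]$ with minimum codegree at least $3t/\tau\ge2$. Let $F$ have vertex set $[t]^p$, a triple being an edge if its $i$th coordinates form an edge of $G_i$ for every $i$.

By random sampling, every large $n$-vertex $H$ with $\delta_2(H)\ge4n/\tau$ contains some $G_i$. Then $F\to H$, so $\pco(F)\le4/\tau$ by Lemma~\ref{l:hom}.

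Call two vertices of $F$ \emph{separated} if they differ in every coordinate. Given an order of $V(F)$, take a separated pair $x<y$ with $y$ as small as possible, and take $w\in N(xy)$. Every factor has minimum codegree at least $2$, so some $x'\in N(yw)$ is separated from $x$. By the choice of $y$ we have $x'>y$. Thus no order is vanishing, and $\pu(F)>0$.

Every closed neighbourhood in $\Gamma_{G_i}$ contains a set $N(uv)$, and so has size at least $3t/\tau$. Along a shortest path of length $h$, every third vertex gives one of $\lfloor h/3\rfloor+1$ disjoint closed neighbourhoods. Hence $h<\tau$. Finally, two vertices are equal or adjacent in $\Gamma_F$ exactly when their $i$th coordinates are equal or adjacent in $\Gamma_{G_i}$ for every $i$. So distance in $\Gamma_F$ is the maximum of the coordinate distances, and $\tau(F)<\tau$. \qed

\paragraph{Hosts that avoid all small $F$.}
The host in Theorem~\ref{thm:main}(b) avoids all $F$ with $|V(F)|\le m$ and $\pu(F)>0$ at once. For such hosts, our bound is optimal up to a logarithmic factor. Indeed, suppose that $n\ge m$ and $\delta_2(H)\ge\varepsilon n$, where $\varepsilon=3\ln m/(m-3)$. As computed in \cite{DLLWY}, a random $m$-set induces minimum codegree at most $1$ with probability at most $\binom m2(m-2)(1-\varepsilon)^{m-3}$, which is less than $1$. So $H$ has an $m$-vertex subgraph of minimum codegree at least $2$. The ordering argument above, with one factor, shows that this subgraph has positive uniform Tur\'an density.

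\section{Proof of Theorem~\ref{thm:sharp}(b)}

Fix $0<\varepsilon\le1/2$. Let $M$ be the least power of two with $2Me^{-\varepsilon(M-1)/2}\le1/2$, so that $M=O(\varepsilon^{-1}\log\varepsilon^{-1})$. We construct $F$ with $\pu(F)>0$, $\pco(F)\le\varepsilon$ and $O(M^2\log M)$ vertices. The theorem follows by taking $\varepsilon$ to be a large constant times $m^{-1/2}\log^{3/2}m$.

\subsection{Reduction to order constraints}

A \emph{system} $\Sigma$ consists of finitely many variables and \emph{constraints} $[y;x,x']$, each on three distinct variables. A linear order \emph{satisfies} $[y;x,x']$ if $x$ and $x'$ lie on the same side of $y$. Define a $3$-graph $F(\Sigma)$ by taking the variables as vertices and adding, for each constraint, a new vertex $w$ and the edges $wyx,wyx'$. By Fact~\ref{f:rrs}, if no order satisfies $\Sigma$, then $\pu(F(\Sigma))>0$.

A \emph{frame} is a nonempty set $D$ of size at most $M$ with two maps $\alpha,\beta:D\to D$ without fixed points, such that the digraph with arcs $i\to\alpha(i)$ and $i\to\beta(i)$ is strongly connected. Its \emph{fibres} are the ordered sets $Q_i=\{i\}\times\mathbb Q$. For $y\in Q_i$ put
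\[
L(y)=\{x\in Q_i:x<y\}\cup Q_{\alpha(i)},\qquad R(y)=\{x\in Q_i:x>y\}\cup Q_{\beta(i)}.
\]
A \emph{placement} is a map from the variables to $D\times\mathbb Q$, not necessarily injective. We identify variables with their images. A placement \emph{realizes} $[y;x,x']$ if $x,x'$ both lie in $L(y)$ or both lie in $R(y)$. It realizes $\Sigma$ if it realizes every constraint.

\begin{lemma}\label{l:frame}
If $\Sigma$ can be realized in every frame, then $\pco(F(\Sigma))\le\varepsilon$.
\end{lemma}

\begin{proof}
Let $t$ be the number of variables. Take $T$ from Fact~\ref{f:box} with $c=M^{-2M}/2$. Let $H$ have $n$ vertices, $n$ large, and $\delta_2(H)\ge\varepsilon n$.

A \emph{chain} is a sequence of distinct vertices in which each term $y$ is equipped with two sets $L_H(y)=N(yw)$ and $R_H(y)=N(yw')$, for some $w,w'\neq y$. We require that $L_H(y)$ contains all earlier terms and $R_H(y)$ contains all later terms.

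There is $u_0=u_0(\varepsilon,T)$ such that every set $U$ of at least $u_0$ vertices contains a chain of length $T$. Indeed, for any $y\in U$, averaging gives $w'$ with $|N(yw')\cap U|\ge\varepsilon(|U|-1)$. Take $y$ as the first term and repeat inside this intersection. This gives a long sequence with the required sets $R_H$. Apply the same procedure to this sequence, always taking the last remaining term. This gives a subsequence that also has the required sets $L_H$.

Cover all but at most $u_0$ vertices by disjoint chains of length $T$. Choose $M$ of these chains independently and uniformly, and a uniform vertex $y_i$ from the $i$th chosen chain. The $y_i$ are independent and uniform among the covered vertices. Each set $L_H(y)$ or $R_H(y)$ contains at least an $\varepsilon/2$ fraction of those vertices. By the choice of $M$, with probability at least $1/2$ there are maps $\alpha,\beta:[M]\to[M]$ without fixed points such that
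\[
y_{\alpha(i)}\in L_H(y_i)\quad\text{and}\quad y_{\beta(i)}\in R_H(y_i)\qquad\text{for all }i.
\]
By averaging, we can fix the chains and the two maps so that this holds for at least $cT^M$ choices of $(y_1,\dots,y_M)$. Fact~\ref{f:box} gives subchains $C_1,\dots,C_M$ of length $t$ such that $C_{\alpha(i)}\subseteq L_H(y)$ and $C_{\beta(i)}\subseteq R_H(y)$ for all $y\in C_i$.

Let $D$ be a strong component, with no outgoing arcs, of the digraph given by $\alpha$ and $\beta$. This is a frame, so $\Sigma$ has a realization in it. Map the at most $t$ points used in $Q_i$ increasingly into $C_i$. For every constraint $[y;x,x']$, the images of $x$ and $x'$ now lie in a common set $N(yw)$. Send the new vertex of that constraint to $w$. Thus $F(\Sigma)\to H$, and Lemma~\ref{l:hom} applies.
\end{proof}

It remains to find a small unsatisfiable system that can be realized in every frame.

\subsection{Wires and selectors}

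A \emph{wire} from $(a_0,b_0,c_0)$ to $z$ has new variables $a_j,b_j,c_j$ for $1\le j\le M$. Its constraints are $[b_M;a_M,z]$ and, for $0\le j<M$,
\begin{equation}\label{eq:wire}
[b_j;a_j,a_{j+1}],\quad[b_j;a_j,b_{j+1}],\quad[b_j;c_j,c_{j+1}],\quad[a_{j+1};b_{j+1},c_{j+1}].
\end{equation}

\begin{lemma}\label{l:wire}
If an order satisfies the wire and $a_0<b_0<c_0$, then $z<b_0$.

Moreover, suppose that $a_0,b_0,c_0,z$ are placed in a frame, with the first three in one fibre and $a_0,c_0\ne b_0$. The placement extends to a realization of the wire in each of the following cases:
\begin{enumerate}
\item[(i)] $a_0$ and $c_0$ lie on the same side of $b_0$;
\item[(ii)] they lie on opposite sides of $b_0$, and $a_0,z$ both lie in $L(b_0)$ or both lie in $R(b_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a_j<b_j<c_j$, the first three constraints in \eqref{eq:wire} give $a_{j+1},b_{j+1}<b_j<c_{j+1}$. The fourth then gives $a_{j+1}<b_{j+1}$. By induction $a_M<b_M<b_0$, and the final constraint gives $z<b_M$.

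For (i), say that triple $j$ \emph{points left} if it lies in one fibre with $a_j,c_j<b_j$. Define \emph{points right} symmetrically. Suppose that triple $j$ lies in $Q_i$ and points left. Place triple $j+1$ inside $L(b_j)$, either wholly in $Q_i$ or wholly in $Q_{\alpha(i)}$, with $c_{j+1}$ strictly between $a_{j+1}$ and $b_{j+1}$. This realizes \eqref{eq:wire}, and the new triple can be made to point in either direction. The same holds with right, $R$ and $\beta$.

Take a directed walk $i_1,\dots,i_{g+1}$ from the fibre of $b_0$ to the fibre of $z$, with $1\le g\le M$. Put triples $1,\dots,M-g+1$ in $Q_{i_1}$, and put the remaining triples in $Q_{i_2},\dots,Q_{i_g}$ in turn. Let each point left if the next arc of the walk is an $\alpha$-arc, and right otherwise. Then $[b_M;a_M,z]$ is realized as well.

For (ii), assume by symmetry that $a_0<b_0<c_0$ and $z\in L(b_0)$. In the same fibre choose $b_0>b_1>\dots>b_M$ so close to $b_0$ that $z\in L(b_M)$. For $j\ge1$ put $a_j$ below $b_M$, and put $c_j$ at $c_0$. All constraints are realized.
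\end{proof}

\begin{lemma}\label{l:sel}
Given distinct variables $y,z_1,\dots,z_p$ with $p\ge1$, one can add $O(pM)$ variables and constraints, called a \emph{selector}, with the following properties.
\begin{enumerate}
\item[(i)] Every satisfying order has $z_j<y$ for some $j$.
\item[(ii)] Every placement of $y,z_1,\dots,z_p$ with some $z_a\in L(y)$ and some $z_b\in R(y)$ extends to a realization.
\end{enumerate}
\end{lemma}

\begin{proof}
Add variables $x_0,\dots,x_{2p-1}$, and write $x_{2p}=x_0$ and $z_{p+j}=z_j$. Add the constraints $[x_0;y,x_p]$ and $[x_p;y,x_0]$. For $1\le j\le2p$ add a wire from $(x_{j-1},y,x_j)$ to $z_j$.

In a satisfying order, $y$ lies between $x_0$ and $x_p$. Going around the cyclic sequence, we find $j$ with $x_{j-1}<y<x_j$. Lemma~\ref{l:wire} gives $z_j<y$.

For (ii), take $a,b\in[p]$. Place $x_j$ in the fibre of $y$, above $y$ if $a\le j<p+b$ and below $y$ otherwise. Then $x_0<y<x_p$, so the first two constraints are realized. Wires $a$ and $p+b$ fall under Lemma~\ref{l:wire}(ii), and all other wires under Lemma~\ref{l:wire}(i).
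\end{proof}

\subsection{Connecting the selectors}

\begin{lemma}\label{l:skel}
There is a nonempty loopless digraph $X$ with $O(M\log M)$ vertices and arcs with the following property. In every frame, $V(X)$ has a placement in which each vertex $y$ has an out-neighbour in $L(y)$ and an out-neighbour in $R(y)$.
\end{lemma}

\begin{proof}
The Bene\v s network \cite{B} is an acyclic digraph with $M$ sources, $M$ sinks and $O(M\log M)$ vertices and arcs, in which every bijection from sources to sinks is realized by vertex-disjoint paths. We turn it into a generalized connector, in the spirit of \cite{T}. Identify the sinks of one copy with the sources of a second, call these vertices $u_1,\dots,u_M$, and add the arcs $u_j\to u_{j-1}$ for $j\ge2$. Call the resulting acyclic digraph $G$.

For every map $g:[M]\to[M]$, each non-sink of $G$ can choose an out-neighbour so that the choices lead from source $j$ to sink $g(j)$ for every $j$. To see this, route the sources through the first copy so that those with the same value of $g$ reach an interval of the $u_j$. Within each interval move to its first vertex. Route these first vertices through the second copy to the required sinks. All other choices are arbitrary.

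Take two copies $G_\alpha,G_\beta$ of $G$ sharing their sinks $z_1,\dots,z_M$. Add arcs from $z_j$ to the $j$th source of each copy. Obtain $X$ by replacing every vertex $v$ by two vertices $v^-,v^+$, and every arc $u\to v$ by all four arcs from $\{u^-,u^+\}$ to $\{v^-,v^+\}$.

Given a frame $D$, take a surjection $\theta:[M]\to D$ and maps $g_\alpha,g_\beta$ with $\theta g_\alpha=\alpha\theta$ and $\theta g_\beta=\beta\theta$. Make the corresponding choices in $G_\alpha$ and $G_\beta$. If the chosen path from $v$ reaches $z_j$ after $h\ge0$ steps, place $v^\pm$ at $(\theta(j),\pm1/(h+1))$.

If $v$ chooses $w$, then $w^-<v^\pm<w^+$ in one fibre, as required. The vertices $z_j^\pm$ lie in $Q_{\theta(j)}$ and have out-neighbours in both $Q_{\alpha(\theta(j))}$ and $Q_{\beta(\theta(j))}$, again as required.
\end{proof}

Form $\Sigma$ from $V(X)$ by adding, for each vertex $y$, a selector for $y$ and its out-neighbours. The total number of variables and constraints is $O(M^2\log M)$. No order satisfies $\Sigma$, because the least vertex of $X$ would contradict Lemma~\ref{l:sel}(i). Different selectors have disjoint sets of new variables, so Lemmas~\ref{l:skel} and \ref{l:sel}(ii) show that $\Sigma$ can be realized in every frame. By Lemma~\ref{l:frame}, $F(\Sigma)$ has the required properties. \qed

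\section{Proof of Theorem~\ref{thm:gap}}

Put $s=k-\ell$. We build a cycle along which the layers of any layering would have to increase. An entropy argument then closes such a cycle in every host, even when the cycle is very short.

\subsection{The construction}

A \emph{bundle} is an ordered $\ell$-tuple of distinct vertices, which we also treat as a set. Let $S$ be a bundle and $Z$ a set disjoint from it. The gadget $S\Rightarrow Z$ consists of a new set $T$ of $s-1$ vertices and the edges $S\cup T\cup\{z\}$ for $z\in Z$. We use two kinds of step from a bundle $X$ to a bundle $X'$.
\begin{itemize}
\item A \emph{plain step} is the gadget $X\Rightarrow X'$. For $s=1$ this is the step in the zycles of Piga and Sch\"ulke \cite{PS}.
\item A \emph{merging step} has new bundles $X_2,\dots,X_\ell$, $U_2,\dots,U_\ell$ and $Y=(y_1,\dots,y_\ell)$. Writing $X_1=X$, it consists of the gadgets
\[
U_j\Rightarrow X_j\ \ (2\le j\le\ell),\qquad X_j\Rightarrow\{y_j\}\ \ (1\le j\le\ell),\qquad Y\Rightarrow X'.
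\]
\end{itemize}
A \emph{segment} is a sequence of $d$ merging steps followed by one plain step. Let $F$ consist of two disjoint bundles $A,B$, a segment from $A$ to $B$, and a segment from $B$ to $A$. All other vertices of the two segments are distinct. Not counting its initial bundle, a plain step has $k-1$ vertices and a merging step has $2\ell(k-1)$. Hence $|V(F)|=(k-1)(4\ell d+2)$.

\subsection{The density is positive}

Suppose that $\pi_\ell(F)=0$. By Lin and Zhou \cite[Definition 1.4 and Theorem 1.5]{LZ}, we can give each vertex $v$ a label $(\lambda(v),\rho(v))\in\mathbb N\times[s]$, where $\lambda(v)$ is called its \emph{layer}, so that the following hold.
\begin{enumerate}
\item[(L1)] Every edge has exactly $s$ vertices in its highest layer. These \emph{top} vertices have distinct labels.
\item[(L2)] Edges with the same highest layer have the same multiset of labels.
\end{enumerate}
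For $s=1$ these conditions say exactly that $F$ is layered, and this case is due to \cite{YFC}. We may also assume:
\begin{enumerate}
\item[(L3)] If two edges share $k-1$ vertices, then their remaining vertices have the same label.
\end{enumerate}
For $s=1$, this holds for any layering with the fewest labels \cite[Proposition 1]{YFC}. For $s\ge2$, each of the two edges has a top vertex in their intersection. Their highest layers are therefore equal, and (L2) gives (L3).

By (L3), the label is constant on every bundle that is the target of a gadget. This includes all bundles at which steps begin or end, and all bundles $X_j$. Suppose that the label is constant on $S$, and consider an edge of $S\Rightarrow Z$. As $\ell\ge2$, (L1) shows that no vertex of $S$ is top. So the other $s$ vertices are top, and
\begin{equation}\label{eq:up}
\lambda(z)>\lambda(S)\qquad\text{for all }z\in Z.
\end{equation}
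In particular, a plain step strictly increases the layer.

We claim that $\lambda(X')\ge\lambda(X)$ in a merging step. Let $e_j$ be the edge of $X_j\Rightarrow\{y_j\}$. It has $\ell$ vertices in layer $\lambda(X_j)$ and $s$ vertices in the higher layer $\lambda(y_j)$. Let $e$ be an edge of $Y\Rightarrow X'$. There are three cases.
\begin{itemize}
\item No $y_j$ is top in $e$. Then the vertex of $X'$ in $e$ is top, and $\lambda(X')>\lambda(y_1)>\lambda(X)$.
\item The vertex $y_1$ is top in $e$. Then $e$ and $e_1$ have the same labels by (L2). So the lowest layer of $e$ is $\lambda(X)$, and $\lambda(X')\ge\lambda(X)$.
\item Some $y_j$ is top in $e$, but $y_1$ is not. Then $e$ has the same labels as $e_j$, so it has only two layers, and $y_1$ is in the lower one. Thus $\lambda(X')\ge\lambda(y_1)>\lambda(X)$.
\end{itemize}
This proves the claim. The two segments now give $\lambda(A)<\lambda(B)<\lambda(A)$, a contradiction. Hence $\pi_\ell(F)>0$. For $s=1$ we have also shown that $F$ is not layered.

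\subsection{The density is small}

Fix $\varepsilon>2^{-\ell^{d-1}}$. Let $H$ have $n$ vertices, $n$ large, and $\delta_\ell(H)\ge\varepsilon\binom ns$. By Lemma~\ref{l:hom} it suffices to show that $F\to H$.

By averaging, for each $\ell$-set $S$ we can fix an $(s-1)$-set $T(S)$ disjoint from $S$ such that
\[
N^*(S)=\{z:S\cup T(S)\cup\{z\}\in E(H)\}
\]
has size at least $\delta:=\varepsilon(n-k+1)$. So a map that sends the bundle of a gadget onto $S$, and its target into $N^*(S)$, extends to a homomorphism of the gadget.

Let $\Omega$ be the set of bundles in $H$. Define two random operations.
\begin{itemize}
\item $\mathrm{Step}(X)$ is a uniformly random bundle contained in $N^*(X)$.
\item To obtain $\mathrm{Merge}(X_1,\dots,X_\ell)$, choose uniformly a bundle $Y=(y_1,\dots,y_\ell)$ with $y_j\in N^*(X_j)$ for all $j$, and return $\mathrm{Step}(Y)$.
\end{itemize}
Both are well defined because $\delta\ge\ell$.

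Let $\mu$ be a probability distribution on $\Omega$. Put independent bundles $W_1,\dots,W_{\ell^d}$ with law $\mu$ at the leaves of the complete $\ell$-ary tree of depth $d$. At each internal node apply $\mathrm{Merge}$ to the bundles at its children, using fresh randomness. Apply $\mathrm{Step}$ to the bundle at the root, and call the result $Z$. The law of $Z$ depends continuously on $\mu$. By Brouwer's fixed point theorem, we may choose $\mu$ so that $Z$ also has law $\mu$.

Let $\mathcal R_j\subseteq\Omega^2$ be the support of $(W_j,Z)$. We claim that every $(P,P')\in\mathcal R_j$ gives a homomorphism of a segment to $H$ that sends its first bundle to $P$ and its last bundle to $P'$. Take an outcome of positive probability with $W_j=P$ and $Z=P'$. Every bundle in the tree lies in some set $N^*(U)$. At internal nodes this holds by construction, and at leaves it holds because $\mu$ is the law of $Z$. Now follow the path from leaf $j$ to the root. Each of its $d$ merges gives a merging step: the siblings serve as $X_2,\dots,X_\ell$, and their sets $U$ serve as $U_2,\dots,U_\ell$. The final operation gives the plain step. This proves the claim.

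Write $\mathsf H$ for entropy and $I$ for mutual information, with logarithms to base $2$. We have $\mathsf H(Z)\le\ell\log n$. Conditional on all bundles in the tree, $Z$ is uniform on a set of at least $(\delta-\ell)^\ell$ bundles. Conditioning cannot increase entropy, so $\mathsf H(Z\mid W_1,\dots,W_{\ell^d})\ge\ell\log(\delta-\ell)$. The leaves are independent, so subadditivity of conditional entropy gives
\[
\sum_{j=1}^{\ell^d}I(W_j;Z)\le I(W_1,\dots,W_{\ell^d};Z)\le\ell\log\frac n{\delta-\ell}<\ell^d.
\]
The last inequality holds for large $n$ because $\log(1/\varepsilon)<\ell^{d-1}$. Choose $j$ with $I(W_j;Z)<1$, and let $\nu$ be the joint law of $(W_j,Z)$. By Jensen's inequality,
\[
-1<-I(W_j;Z)=\sum_{(P,P')\in\mathcal R_j}\nu(P,P')\log\frac{\mu(P)\mu(P')}{\nu(P,P')}\le\log\big((\mu\times\mu)(\mathcal R_j)\big).
\]
Thus $\mathcal R_j$ has $(\mu\times\mu)$-measure greater than $1/2$, and so does its transpose. The two sets meet, so there are $P,P'$ with $(P,P'),(P',P)\in\mathcal R_j$. Map $A$ to $P$ and $B$ to $P'$, and apply the claim to each segment. This gives $F\to H$. \qed

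\end{document}
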